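\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
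\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sT}{\mathscr T}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\lle}{\preccurlyeq}

\begin{document}

\title[Ranks of Drinfeld modular Jacobians]
{The Mordell--Weil ranks of Drinfeld modular Jacobians of full level and Galois conjugates of harmonic cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite field $\F_q$, and let $J(\fn)$ be the Jacobian of the Drinfeld modular curve of full level $\fn$, regarded as an abelian variety over $\F_q(T)$. We prove that its Mordell--Weil rank is $o(\dim J(\fn))$ as $\deg\fn\to\infty$, with no restriction on $q$ or on the factorization of $\fn$. More precisely, the central $L$-value is non-zero for a density one set of the cusp forms occurring in $J(\fn)$. Consequently, an isogeny factor of dimension $(1-o(1))\dim J(\fn)$ has finite Mordell--Weil and Tate--Shafarevich groups, and satisfies the conjecture of Birch and Swinnerton-Dyer.
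\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ranks of classical modular Jacobians}
The group of rational points of a modular Jacobian is described by two invariants, its torsion subgroup and its rank. For $J_0(N)$ the first is the subject of Ogg's conjecture, which says that all rational torsion comes from the cusps. Mazur \cite{Mazur} proved it for prime $N$, and the recent preprint \cite{Najman} treats arbitrary $N$.

Much less is known about the rank. One expects almost all $L$-functions of newforms to vanish at the centre to the smallest order permitted by their functional equations. For $J_0(N)$ this leads to Brumer's conjecture \cite{Brumer} that the rank is asymptotic to half the dimension. When almost none of the forms are self-dual, as for the principal congruence subgroups, it predicts that the rank is negligible compared with the dimension.

Kowalski and Michel \cite{KM} proved that $\rank J_0(N)(\Q)=O(\dim J_0(N))$ for prime $N$, and Iwaniec, Luo and Sarnak \cite{ILS} obtained good constants under the Riemann hypothesis. For forms on $\G_1(N)$, a positive proportion of non-zero central values is known; see \cite{Djankovic, Gamma1}. These arguments use mollifiers or low-lying zeros. They stop at a positive proportion because the Dirichlet polynomials that can be averaged over the family have limited length. For the twists of a \emph{single} form, Rohrlich \cite{Rohrlich} and Chinta \cite{Chinta} got past this point by using the fact that the vanishing of a central value is inherited by its Galois conjugates.

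\subsection{Ranks of Drinfeld modular Jacobians}
Fix a power $q$ of a prime $p$, and put $A=\F_q[T]$ and $F=\F_q(T)$. Write $\infty$ for the pole of $T$. The torsion of the Drinfeld modular Jacobian $J_0(\fn)$ over $F$ was determined by P\'al \cite{Pal} for prime $\fn$, and by Papikian and Wei \cite{PW} for square-free $\fn$ away from $q(q-1)$. See \cite{AHP, Ho} for later developments. Here we turn to the rank.

The Riemann hypothesis is a theorem over $F$, but the explicit formula only yields bounds of the form $O(\dim)$; cf.\ Lemma \ref{lemRank}. Monodromy methods give strong non-vanishing results, such as those in \cite{Kowalski, Ulmer}, at the price of enlarging the field of constants. In this paper $q$ is fixed.

For a non-zero proper ideal $\fn\lhd A$, let $X(\fn)$ be the smooth compactification of the moduli scheme over $F$ of rank two Drinfeld modules with a full level-$\fn$ structure. Its field of constants is the real cyclotomic field $F_\fn^+$, whose Galois group over $F$ is
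$$G=(A/\fn)^\times/\F_q^\times.$$
Let $J(\fn)=\mathrm{Pic}^0_{X(\fn)/F}$. This is the Weil restriction to $F$ of the Jacobian of $X(\fn)/F_\fn^+$, so its dimension is $|G|$ times the genus of that curve. Our main result is the following.

\begin{thm}\label{thmMain}
As $\deg\fn\to\infty$ through arbitrary ideals,
$$\rank J(\fn)(F)\le \ord_{s=1}L(J(\fn),s)=o(\dim J(\fn)).$$
Moreover, $J(\fn)$ has an isogeny factor $B$ over $F$ with $\dim B\sim\dim J(\fn)$ such that $B(F)$ and the Tate--Shafarevich group of $B$ are finite, and the full conjecture of Birch and Swinnerton-Dyer holds for $B$.
\end{thm}

Thus, for all but a negligible part of $J(\fn)$, the Mordell--Weil group is equal to its torsion subgroup.

The theorem is deduced from a statement about cusp forms. Let $\cK(\fn)\subset\GL_2(\widehat A)$ be the principal congruence subgroup. Let $\cF$ be the set of cuspidal automorphic representations $\pi$ of $\GL_2$ over $F$ such that $\pi_\infty$ is the Steinberg representation and
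$$\cH_\pi:=(\pi^\infty)^{\cK(\fn)}\ne0.$$

\begin{thm}\label{thmNV}
As $\deg\fn\to\infty$,
$$\sum_{\pi\in\cF,\ L(\pi,1/2)=0}\dim\cH_\pi=o\Big(\sum_{\pi\in\cF}\dim\cH_\pi\Big).$$
\end{thm}

There is also a version for a geometrically connected curve over $F$. Let $X'(\fn)$ be the quotient of $X(\fn)$ by the matrices $\diag(a,1)$, $a\in(A/\fn)^\times$. This is the modular curve of $\G_0(\fn^2)\cap\G_1(\fn)$. Let $J'(\fn)$ be its Jacobian.

\begin{cor}\label{corConn}
Suppose $\deg\fn\to\infty$ and $\sum_{\fp\mid\fn}q^{-\deg\fp}$ stays bounded, as it does for prime powers. Then $\rank J'(\fn)(F)=o(\dim J'(\fn))$.
\end{cor}

We do not prove the analogue of Brumer's conjecture for $J_0(\fn)$, nor the bound $o(\dim)$ for $J_1(\fn)$. Our argument needs a family which is stable under a large group of twists, and these two families are not. We also give no rate of convergence.

The proof of Theorem \ref{thmNV} runs as follows. Multiply $L(\pi,1/2)$ by a mollifier and write the product as $1$ plus a remainder. On the set $\cV$ where the central value vanishes, the remainder equals $-1$. So it suffices to show that the remainder has almost no correlation with any Galois stable subset of $\cF$. We split it into two parts.

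The first part consists of the terms whose degree is close to one of at most five exceptional values. In Section \ref{sMoll} we bound its mean square by the Dirichlet energy of the cut-off function. A point in the plane has capacity zero, so this energy can be made arbitrarily small.

The second part has large mean square, but in Section \ref{sGal} we show that its values at $\pi$ and $\pi^\sigma$ are uncorrelated for suitable $\sigma\in\mathrm{Aut}(\C)$. Nothing analytic is known about the map $\pi\mapsto\pi^\sigma$. However, $(\pi\otimes\chi)^\sigma=\pi^\sigma\otimes\chi^\sigma$, and averaging over the characters $\chi$ of $G$ leads to a congruence modulo $\fn$. We choose $\sigma$ so that this congruence is governed by the $p$-th power map, which is additive, and we count its solutions by linear algebra. The root numbers, which are complicated when $\fn$ has repeated factors, never have to be computed. They are removed by a large sieve inequality for forms of a fixed inertial type, proved in Section \ref{sHC}.

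\begin{rem}
The use of Galois conjugates is due to Rohrlich \cite{Rohrlich}, and mollification in the level aspect is as in \cite{KM}. Correlations between the $L$-values of different powers of a Dirichlet character have been studied in \cite{FKM, BV}. Large sieve inequalities with prescribed local components were proved over $\Q$ by Hu, Petrow and Young \cite{HPY}, using a trace formula.
\end{rem}

\section{Harmonic cochains and $L$-functions}\label{sHC}

\subsection{Notation}
Ideals of $A$ are identified with their monic generators, and $|a|=q^{\deg a}$. The letter $\fp$ denotes a prime of $A$, and $\cO_\fp\subset F_\fp$ are the corresponding completions. We write
$$\fn=\prod\fp^{k_\fp},\qquad \fr=\prod_{\fp\mid\fn}\fp,\qquad D=\deg\fn,\qquad D_1=\deg\fr,\qquad K=\GL_2(A/\fn),$$
and we assume that $D$ is large. Implied constants may always depend on $q$. The notation $X\lle Y$ means that $X\ll_\eps q^{\eps D}Y$ for every $\eps>0$.

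We use some elementary estimates freely. The ideal $\fn$ has $O(D/\log D)$ prime factors, and $\sum_{\fp\mid\fn}\deg\fp/|\fp|\ll\log D$. A non-zero polynomial of degree $O(D)$ has $\lle1$ divisors. There are $\lle 1$ polynomials of degree at most $D$ all of whose prime factors divide $\fn$.

We regard $\chi\in\widehat G$ as an idele class character which is trivial at $\infty$ and takes the value $\chi(\fp)$ on a uniformizer at $\fp\nmid\fn$. We fix the standard additive character $\psi$ of $\A_F/F$ attached to $dT$. It has conductor $\cO_\fp$ at every $\fp$, and $\psi_\infty(x)$ depends only on the coefficient of $T^{-1}$ in $x$. Put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$.

\subsection{Harmonic cochains}
Let $E(\sT)$ be the set of oriented edges of the Bruhat--Tits tree at $\infty$, and put
$$Y=\GL_2(F)\bs\big(\GL_2(\A_F^\infty)/\cK(\fn)\times E(\sT)\big)=\GL_2(A)\bs\big(K\times E(\sT)\big).$$
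Let $\cH$ be the space of finitely supported functions $Y\to\C$ which are harmonic cochains in the second variable. Drinfeld's reciprocity law \cite{Drinfeld, GR} gives
\begin{equation}\label{eqDr}
\cH=\bigoplus_{\pi\in\cF}\cH_\pi,\qquad L(J(\fn),s)=\prod_{\pi\in\cF}L(\pi,s-\tfrac12)^{\dim\cH_\pi}.
\end{equation}
The genus of $X(\fn)/F_\fn^+$ is $1+\frac{|\fn|-q-1}{q^2-1}|\fn|^2\prod_{\fp\mid\fn}(1-|\fp|^{-2})$; see \cite{Gekeler}. Hence
$$\dim J(\fn)=\dim\cH\asymp|K|=|\fn|^{4+o(1)}.$$
We denote by $\PP$ and $\E$ probability and expectation on $\cF$, where $\pi$ has weight $\dim\cH_\pi/\dim\cH$.

Two groups act on $\cF$ and preserve $\PP$. The group $\widehat G$ acts by twisting. The group $\mathrm{Aut}(\C)$ acts on the values of harmonic cochains of all levels, and so induces maps $\pi\mapsto\pi^\sigma$. We have $(\pi\otimes\chi)^\sigma=\pi^\sigma\otimes\chi^\sigma$.

The quotient of $\sT$ by $\GL_2(A)$ is a half-line with edges $e_0,e_1,\dots$. The stabilizer $\G_i$ of $e_i$ consists of the upper triangular matrices whose upper right entry has degree at most $i$. For $f\in\cH$ and $g\in K$, put $f_i(g)=f(g,e_i)$. The Petersson norm is
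\begin{equation}\label{eqNorm}
\|f\|^2=\sum_{i\ge0}\frac1{|\G_i|}\sum_{g\in K}|f_i(g)|^2,\qquad|\G_i|=(q-1)^2q^{i+1}.
\end{equation}

Let $\omega_\pi\in\widehat G$ be the central character of $\pi$. For $N$ prime to $\fn$, let $|N|^{1/2}\la_\pi(N)$ be the eigenvalue of the Hecke operator $T_N$ on $\cH_\pi$. Then
\begin{equation}\label{eqHecke}
\la_\pi(n)\la_\pi(m)=\sum_{d\mid(n,m)}\omega_\pi(d)\la_\pi(nm/d^2),\qquad\overline{\la_\pi(n)}=\overline{\omega_\pi(n)}\la_\pi(n).
\end{equation}
By the theorems of Drinfeld, Lafforgue and Deligne \cite{Lafforgue, Deligne}, all local components of $\pi$ are tempered and $L(\pi,s)$ satisfies the Riemann hypothesis. In particular, $|\la_\pi(N)|$ is at most the number of monic divisors of $N$.

\subsection{Types}\label{ssTypes}
Let $\pi\in\cF$, $\fp\mid\fn$ and $k=k_\fp$. Write $c(\cdot)$ for conductor exponents. We need the following local facts; see \cite{Cas1, Cas2} and \cite[\S3]{Tunnell}. The space of $\cK(\fp^k)$-invariants of $\pi_\fp$ has dimension at most $|\fp|^k+|\fp|^{k-1}$, and one of the following holds.
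\begin{enumerate}
\item[(a)] $\pi_\fp$ is the principal series attached to unitary characters $\mu_1,\mu_2$ with $c(\mu_i)\le k$. Then $c(\pi_\fp\otimes\chi)=c(\mu_1\chi)+c(\mu_2\chi)$.
\item[(b)] $\pi_\fp=\pi_0\otimes\mu$, where $\pi_0$ is a twist-minimal discrete series, $c(\pi_0)\le2k$ and $c(\mu)\le k$. Then $c(\pi_\fp\otimes\chi)=\max(c(\pi_0),2c(\mu\chi))$.
\end{enumerate}
Moreover, there are $O(|\fp|^{\lfloor c/2\rfloor})$ twist-minimal supercuspidal representations with conductor exponent $c$ and given central character.

\begin{defn}
Two principal series are in the same \emph{class} if their inducing characters agree on $\cO_\fp^\times$, in some order. Two discrete series are in the same class if they differ by an unramified twist. A \emph{type} is the set of all $\pi\in\cF$ with a prescribed class at each $\fp\mid\fn$.
\end{defn}

The $K$-module $\cH_\pi$, the character $\omega_\pi$, and the conductors of all twists of $\pi$ depend only on the type of $\pi$. The group $\mathrm{Aut}(\C)$ permutes the types and preserves conductors.

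\begin{lem}\label{lemTypes}
We have $\dim\cH_\pi\lle|\fn|$, and the number of types is $\lle|\fn|^2$.
\end{lem}
\begin{proof}
The first claim follows from the local bound. For the second, it suffices to show that there are $O(k|\fp|^{2k})$ classes at $\fp$. This is clear for the non-supercuspidal ones. For a supercuspidal class there are at most $2k$ choices of $c=c(\pi_0)$, and at most $|\fp|^k$ choices of central character up to unramified twist. The character $\mu$ matters only modulo characters of conductor exponent at most $c/2$, which leaves $|\fp|^{k-\lfloor c/2\rfloor}$ choices. There are then $O(|\fp|^{\lfloor c/2\rfloor})$ choices of $\pi_0$.
\end{proof}

Put $\delta_\fp(\pi)=2k_\fp-c(\pi_\fp)\ge0$ and $\Delta(\pi)=\sum_{\fp\mid\fn}\delta_\fp(\pi)\deg\fp$. Call $\pi$ \emph{regular} if $\Delta(\pi)\le(\log D)^2$, and let $\one_\reg$ be the indicator function of this condition.

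\begin{lem}\label{lemReg}
We have $\E\,\one_\reg\to1$, and
$$\E\prod_{\fp\mid\fn}(\delta_\fp+1)^4\ll\prod_{\fp\mid\fn}\big(1+O(|\fp|^{-1})\big).$$
\end{lem}
\begin{proof}
Fix $\pi$, and twist its components at $\fp\mid\fn$ by a random character $\chi$ of $(A/\fn)^\times$. The components $\chi_\fp$ are independent. If $c(\mu)\le k_\fp$ and $t\ge1$, then $k_\fp-c(\mu\chi_\fp)\ge t$ with probability at most $2|\fp|^{-t}$. By (a) and (b), each positive moment of $\delta_\fp$ is $O(|\fp|^{-1})$. Restricting to $\chi\in\widehat G$ increases the mean of a non-negative function by a factor of at most $q-1$. Since $\PP$ is invariant under twisting, we get the second claim and also $\E\Delta\ll\log D$, which implies the first.
\end{proof}

\subsection{Fourier expansion}
For $f\in\cH$ and $b\in A$ we have
$$f_0(u(b)g)=\sum_{\substack{0\ne N\in A\\ \deg N\le D-2}}|N|^{1/2}\ell_N(gf)\,\psi_\infty(Nb/\fn),$$
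where the $\ell_N$ are linear forms on $\cH$ and $K$ acts by right translation. The bound on $\deg N$ comes from invariance under $u(\F_q)$, and the constant term vanishes by cuspidality. Harmonicity gives $f_{i+1}(g)=\sum_{c\in\F_q}f_i(u(cT^{i+1})g)$, so
$$f_i(u(b)g)=q^i\sum_{\deg N\le D-2-i}|N|^{1/2}\ell_N(gf)\,\psi_\infty(Nb/\fn).$$
In particular $f_i=0$ for $i\ge D-1$. Inserting this in \eqref{eqNorm} and using Parseval's identity, we obtain
\begin{equation}\label{eqPars}
\|f\|^2\asymp|\fn|\sum_{g\in K}\sum_N|\ell_N(gf)|^2.
\end{equation}

\begin{prop}\label{propLS}
Let $\ft$ be a type. For any complex numbers $z_N$, indexed by the monic $N$ prime to $\fn$ with $\deg N\le D-2$,
$$\sum_{\pi\in\ft}\Big|\sum_Nz_N\la_\pi(N)\Big|^2\lle|\fn|\sum_N|z_N|^2.$$
In particular, $\#\ft\lle|\fn|$.
\end{prop}
\begin{proof}
Realize $f\in\cH_\pi$ as a function $\xi_f$ on $\prod_{\fp\mid\fn}F_\fp^\times$ in the Kirillov model \cite{JL}. The Petersson norm is proportional to the $L^2$-norm of $\xi_f$ for the multiplicative Haar measure. Write $N=N_0N'$, where $N_0$ is composed of primes dividing $\fn$ and $N'$ is prime to $\fn$. The factorization of the Whittaker function gives
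\begin{equation}\label{eqWh}
\ell_N(f)=C_\pi|N_0|^{1/2}\la_\pi(N')\,\xi_f(N/\fn),\qquad C_\pi\ne0.
\end{equation}

Each $\xi_f$ is invariant under $U=\prod_{\fp\mid\fn}(1+\fn\cO_\fp)$. Consider the subspace of $\cH_\pi$ on which $u(b)$, for $b\in\prod_{\fp\mid\fn}\cO_\fp$, acts by $\prod_{\fp\mid\fn}\psi_\fp(b/\fn)$. Its elements are supported on $\fn^{-1}U$, so they are multiples of $\one_{\fn^{-1}U}$. This subspace is non-zero. Indeed, since $c(\pi_\fp)\le2k_\fp$, the translate of the new vector by $\diag(\fn,1)$ lies in $\cH_\pi$, and it does not vanish at $1/\fn$.

Two things follow. First, up to a scalar, $\ell_1|_{\cH_\pi}$ is the only linear form on $\cH_\pi$ transforming by this character of the unipotent group. Second, among the evaluation maps $f\mapsto\xi_f(y)$, the one at $y=1/\fn$ has the largest norm. Writing $\|\cdot\|_\pi$ for the norm of a linear form on $\cH_\pi$, we get $\|\ell_N\|_\pi^2\lle|N_0|\,\|\ell_1\|_\pi^2$. Now sum \eqref{eqPars} over an orthonormal basis of $\cH_\pi$. Since $\sum_N|N_0|\lle|\fn|$, this gives
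\begin{equation}\label{eqLower}
\dim\cH_\pi\lle|\fn|^2\,|K|\,\|\ell_1\|_\pi^2.
\end{equation}

Define $\Lambda:\bigoplus_{\pi\in\ft}\cH_\pi\to\ell^2(K)$ by
$$(\Lambda f)(g)=\sum_Nz_N\,\ell_N\big(\diag(N,1)^{-1}gf\big).$$
By Cauchy--Schwarz and \eqref{eqPars}, the square of its operator norm is $\ll|\fn|^{-1}\sum|z_N|^2$. By \eqref{eqWh}, for $f\in\cH_\pi$ we have
$$(\Lambda f)(g)=\Big(\sum_Nz_N\la_\pi(N)\Big)\ell_1(gf).$$
The $K$-modules $\cH_\pi$, $\pi\in\ft$, are isomorphic, say of dimension $d_\ft$. By the uniqueness of $\ell_1$, the space of functions $g\mapsto\ell_1(gf)$, $f\in\cH_\pi$, does not depend on $\pi\in\ft$. So $\Lambda$ has rank at most $d_\ft$. Bounding its Hilbert--Schmidt norm in terms of its rank and its operator norm, we find
$$\sum_{\pi\in\ft}\Big|\sum_Nz_N\la_\pi(N)\Big|^2|K|\,\|\ell_1\|_\pi^2\ll\frac{d_\ft}{|\fn|}\sum_N|z_N|^2.$$
The proposition follows from this and \eqref{eqLower}.
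\end{proof}

\subsection{$L$-functions}
From now on, the summation variables $N,n,m,d,e$ run over monic polynomials prime to $\fn$. Put
$$\cL_\pi(u)=\sum_N\frac{\la_\pi(N)}{|N|^{1/2}}u^{\deg N}=\sum_{i\ge0}a_iu^i,\qquad
\frac1{\cL_\pi(u)}=\sum_m\frac{\mu_\pi(m)}{|m|^{1/2}}u^{\deg m}=\sum_{j\ge0}b_ju^j.$$
If $m=m_1e^2$ with $m_1e$ square-free, then $\mu_\pi(m)=\pm\la_\pi(m_1)\omega_\pi(e)$, with a sign depending only on $m_1$. Otherwise $\mu_\pi(m)=0$.

With $u=q^{1/2-s}$ we have $\cL_\pi(u)=L(\pi,s)\cE(u)$, where $\cE$ is the product of the inverse Euler factors at the places dividing $\fn\infty$. The complete $L$-function is a polynomial in $u$ of degree $2D-\Delta-3$, with all its zeros on $|u|=1$. The polynomial $\cE$ is a product of factors $1-\alpha u^t$ with $|\alpha|\le q^{-t/2}$. By (a) and (b) it has degree at most $\Delta+1$. Thus $\deg\cL_\pi\le2D$, and
$$r(\pi):=\ord_{s=1/2}L(\pi,s)=\ord_{u=1}\cL_\pi(u).$$
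The coefficients of $\cL_\pi$ are rational combinations of eigenvalues of the $T_N$. Hence $r(\pi^\sigma)=r(\pi)$ for all $\sigma\in\mathrm{Aut}(\C)$.

\begin{lem}\label{lemRank}
We have $a_i,b_j\lle1$ for $i,j\le2D$, and $\E\,r^2\ll1$.
\end{lem}
\begin{proof}
Write $\log\cL_\pi(u)=\sum_{j\ge1} c_ju^j/j$. The Euler product gives $|c_j|\le2q^{j/2}$. The inverse roots of $\cL_\pi$ lie in the closed unit disc, so also $|c_j|\le2D$. Hence $\log\cL_\pi(u)=o(D)$ on every fixed circle of radius less than $1$. Cauchy's estimate gives the first claim.

Let $J=\lfloor D/2\rfloor$. The Fej\'er kernel $1+2\,\mathrm{Re}\sum_{j=1}^{J}(1-j/J)z^j$ is non-negative for $|z|\le1$ and equals $J$ at $z=1$. Summing it over the inverse roots gives
$$J\,r(\pi)\le2D+2\Big|\sum_{j=1}^J(1-j/J)c_j\Big|.$$
Replace $\pi$ by $\pi\otimes\chi$, and expand $c_j$ as a sum over prime powers of degree $j$. Distinct monic polynomials of degree less than $D$ have distinct images in $G$. So the mean square over $\chi$ of the last sum is $\ll\sum_{j\le J}j\ll J^2$.
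\end{proof}

With a bar denoting conjugation of coefficients, the functional equation reads
\begin{equation}\label{eqFE}
\cL_\pi(u)=u^{2D}\Big(\sum_{t\ge0}\kappa_tu^{-t}\Big)\overline{\cL}_\pi(1/u),\qquad
\sum_{t\ge0}\kappa_tu^{-t}=\epsilon(\pi,\tfrac12)\,u^{-\Delta-3}\frac{\cE(u)}{\overline{\cE}(1/u)}.
\end{equation}
The last function has absolute value $1$ on $|u|=1$. On $|u|=q^{-1/4}$ it is at most $C^{\Delta+1}$, where $C$ depends only on $q$. Therefore
\begin{equation}\label{eqKappa}
|\kappa_t|\le\min\big(1,\,C^{\Delta+1}q^{-t/4}\big).
\end{equation}
Its value at $u=1$ is a product of local gamma factors:
$$\kappa(\pi):=\sum_t\kappa_t=\prod_{v\mid\fn\infty}\gamma(\tfrac12,\pi_v,\psi_v),\qquad|\kappa(\pi)|=1.$$

\begin{lem}\label{lemCells}
Each type can be divided into $\lle1$ cells with the following property. If $\pi$ and $\pi'$ lie in the same cell, then there is a constant $c$ with $|c|=1$ such that
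$$\kappa(\pi'\otimes\chi)=c\,\kappa(\pi\otimes\chi)+O(1/\log D)$$
for all $\chi\in\widehat G$ for which $\pi\otimes\chi$ is regular.
\end{lem}
\begin{proof}
The unitary members of a class are parametrized by one or two unramified unitary characters, that is, by points on one or two circles. Cut each circle into arcs of length about $(\log D)^{-3}$. This produces $\exp(O(D\log\log D/\log D))\lle1$ cells.

Twisting a character or a discrete series of conductor exponent $c$ by an unramified character $\nu$ multiplies its $\epsilon$-factor by $\nu(\fp)^c$. In case (a), the two constituents of $\pi_\fp\otimes\chi_\fp$ have exponents $k_\fp-O(\delta_\fp)$, where $\delta_\fp=\delta_\fp(\pi\otimes\chi)$. In case (b), the exponent is $2k_\fp-\delta_\fp$. The quotient of $L$-factors in $\gamma$ equals $1$ unless $\delta_\fp\ge1$, and it is a uniformly Lipschitz function of the parameters. So the ratio of the gamma factors of $\pi'\otimes\chi$ and $\pi\otimes\chi$ at $\fp$ is $c_\fp(1+O(\delta_\fp(\log D)^{-3}))$, where $|c_\fp|=1$ and $c_\fp$ is independent of $\chi$. The factors at $\infty$ agree. Multiply these ratios and use $\sum\delta_\fp\le(\log D)^2$.
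\end{proof}

\section{Mollified sums}\label{sMoll}

A \emph{test function} is a smooth real function $\varphi$ on $[0,\infty)^2$ supported in $[0,\frac{11}{10}]\times[0,\frac1{10}]$. It need not vanish on the axes. Define two functions on $\cF$ by
$$S(\varphi)=\sum_{i,j\ge0}\varphi\Big(\frac iD,\frac jD\Big)a_ib_j,\qquad
S'(\varphi)=\sum_{i,j\ge0}\varphi\Big(\frac iD,\frac jD\Big)\overline{a_i}\,b_j.$$

\begin{prop}\label{propEnergy}
For every test function $\varphi$,
$$\E|S(\varphi)-\varphi(0,0)|^2+\E|S'(\varphi)|^2\ll\iint|\nabla\varphi|^2\,dx\,dy+\|\varphi\|_{C^2}^2D^{-1/2}.$$
The implied constant depends only on $q$.
\end{prop}
\begin{proof}
We may assume $\|\varphi\|_{C^2}=1$. Each of $S(\varphi)-\varphi(0,0)$ and $S'(\varphi)$ is the eigenvalue $h(\pi)$ of an element $h$ of the spherical Hecke algebra away from $\fn\infty$. Put $w=h^**h$, so that $w(\pi)=|h(\pi)|^2$. We regard $w$ as a function on the adelic group, and write $w[\gamma]$ for its value at $\gamma$.

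\emph{Step 1: $\E|h|^2\ll w[1]+q^{-D/20}$.}
Let $f$ run through an orthonormal basis of $\cH$ adapted to \eqref{eqDr}. By \eqref{eqNorm},
$$\dim\cH\cdot\E|h|^2=\sum_{i\le D-2}\frac1{|\G_i|}\sum_{g\in K}\sum_f|(hf)(g,e_i)|^2.$$
The points $(g,e_i)$ with $i\le D-2$ have trivial stabilizers. Bessel's inequality in $L^2(Y)$ therefore gives $\sum_f|f(g,e_i)|^2\ll1$. Since $h(\pi)\lle1$ by Lemma \ref{lemRank}, the terms with $i>D/10$ contribute $\lle|K|q^{-D/10}$.

For $i\le D/10$, Bessel's inequality gives
$$\sum_f|(hf)(g,e_i)|^2\ll\sum_\gamma w[\gamma],$$
where $\gamma\in\GL_2(F)$ fixes $e_i$ and is congruent to $1$ modulo $\fn$ at the primes dividing $\fn$. We must show that the terms with $\gamma\ne1$ are negligible.

Expand $w$ as a sum over $n,n'$ of degree at most $11D/10$ and $m,m'$ of degree at most $D/10$, with coefficients of size at most $|nmn'm'|^{-1/2}$. Each term is supported on elements of a fixed determinant, up to units. That determinant is a quotient of two polynomials of degree at most $6D/5$. So a scalar $\gamma$ with $w[\gamma]\ne0$ is a quotient of two polynomials of degree at most $3D/5$. They are congruent modulo $\fn$, and hence $\gamma=1$.

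Now consider non-scalar $\gamma$. By \eqref{eqHecke}, the operator indexed by $(n,m,n',m')$ is a sum of $\lle1$ operators $\pm\omega(z)\la(N)$. Here $z\in F^\times$ is prime to $\fn$, and $nmn'm'=Nd^2$ for some $d$. Such an operator vanishes at $\gamma$ unless $\gamma_1=z^{-1}\gamma$ lies in $M_2(A)$ and has determinant in $\F_q^\times N$. In that case its value is $\pm|N|^{-1/2}$. For a given $\gamma_1$, the total contribution is therefore
$$\lle\sum_{\deg d\le 2D}|Nd^2|^{-1/2}|N|^{-1/2}\lle|N|^{-1}.$$
Since $\gamma_1$ fixes the origin of $e_i$, we have $\deg N=2t$ for an integer $t\le6D/5$. The diagonal entries of $\gamma_1$ have degree at most $t$, and the other two entries have degree at most $t+i$. Also $\gamma_1$ is scalar modulo $\fn$ but is not scalar. This forces $t+i\ge D$ and leaves $O(q^{t+3(t+i-D)})$ possibilities. Hence the non-scalar terms contribute $\lle\max_tq^{2t+3i-3D}\le q^{-3D/10}$, which completes Step 1.

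\emph{Step 2: evaluation of $w[1]$.}
The number $w[1]$ is the mean of $|h|^2$ for the Plancherel measure. Under this measure the Satake parameters at different primes are independent, they are invariant under simultaneous rotation, and $|\la(\fp)|^2$ has mean $1+|\fp|^{-1}$. In particular, $S(\varphi)$ has mean $\varphi(0,0)$.

Let $Z(u_1,u_2,v_1,v_2)$ be the Plancherel mean of the power series
$$\cL(u_1)\overline{\cL}(v_1)\big/\cL(u_2)\overline{\cL}(v_2).$$
It is an Euler product over $\fp\nmid\fn$. When all variables have absolute value at most $q^{1/8}$, its factor at a prime of degree $t$ is
$$Z_\fp=1+(u_1^t-u_2^t)(v_1^t-v_2^t)|\fp|^{-1}+O(|\fp|^{-3/2}).$$
Since $\prod_\fp(1-x^{\deg\fp}|\fp|^{-1})=1-x$, we can write $Z=Z_0H$, where
$$Z_0=\frac{(1-u_1v_2)(1-u_2v_1)}{(1-u_1v_1)(1-u_2v_2)}=1+\frac{(u_1-u_2)(v_1-v_2)}{(1-u_1v_1)(1-u_2v_2)}$$
and $H$ is an absolutely convergent Euler product on this polydisc. Every factor of $H$ equals $1$ at $(1,1,1,1)$.

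On the polydisc of radius $\varrho=1+1/\log D$ we have
$$\log|H|\ll1+\sum_{\fp\mid\fn}\varrho^{2\deg\fp}|\fp|^{-1}\ll\log\log D$$
as an upper bound; to see this, treat $|\fp|\le D^2$ and $|\fp|>D^2$ separately. So the Taylor coefficients of $H$ satisfy
\begin{equation}\label{eqH}
\sum_\alpha H_\alpha=1,\qquad\sum_\alpha(1+|\alpha|)|H_\alpha|\ll(\log D)^{O(1)}.
\end{equation}

The coefficients of $Z_0$ define the following bilinear form on finitely supported arrays:
$$X_{0,0}X'_{0,0}+\sum_{i,j\ge0}(X_{i+1,j}-X_{i,j+1})(X'_{i+1,j}-X'_{i,j+1}).$$
The mean of $|S(\varphi)|^2$ is the sum over $\alpha$ of $H_\alpha$ times the value of this form on two translates, prescribed by $\alpha$, of the array $\varphi(i/D,j/D)$. By comparison with a Riemann sum, that value is
$$\varphi(0,0)^2+\iint(\partial_x\varphi-\partial_y\varphi)^2+O\big((1+|\alpha|)/D\big).$$
Together with \eqref{eqH}, this gives the required bound for $S(\varphi)-\varphi(0,0)$.

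For $S'(\varphi)$ one interchanges $u_1$ and $v_1$ in $Z$. The numerator of $Z_0$ becomes $(1-u_1u_2)(1-v_1v_2)$, and the bilinear form becomes
$$\sum_{i,j\ge0}(X_{i,j}-X_{i+1,j+1})(X'_{i,j}-X'_{i+1,j+1}).$$
The same argument gives $w[1]=\iint(\partial_x\varphi+\partial_y\varphi)^2+O(D^{-1/2})$.
\end{proof}

For $0\le x\le 2$ put $\varphi^*(x,y)=\varphi(2-x,y)$. Since $a_i=0$ for $i>2D$, we can define $S(\varphi^*)$ by the same formula as before.

\begin{lem}\label{lemAFE}
For a fixed test function $\varphi$, we have $\E\big(\one_\reg|S(\varphi^*)-\kappa S'(\varphi)|\big)\to0$.
\end{lem}
\begin{proof}
By \eqref{eqFE}, $a_{2D-i}=\sum_{t\le i}\kappa_t\overline{a_{i-t}}$. Hence, with $\varphi^{(t)}(x,y)=\varphi(x+t/D,y)$,
$$S(\varphi^*)-\kappa S'(\varphi)=\sum_{t\ge0}\kappa_tS'(\varphi^{(t)}-\varphi).$$
Proposition \ref{propEnergy} gives $\E|S'(\varphi^{(t)}-\varphi)|\ll_\varphi t/D$. By \eqref{eqKappa}, the expectation in the lemma is $\ll_\varphi(\log D)^4/D$.
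\end{proof}

\section{Galois conjugates}\label{sGal}

\subsection{A congruence modulo $\fn$}\label{ssCong}
Fix $\tau>0$ and a power $P$ of $p$ with $P\ge\max(p,10/\tau)$. Choose $\sigma\in\mathrm{Aut}(\C)$ such that, for roots of unity $\zeta$,
$$\sigma(\zeta)=\begin{cases}\zeta^q&\text{if the order of $\zeta$ is prime to $p$},\\ \zeta^{1+P}&\text{if the order of $\zeta$ is a power of $p$}.\end{cases}$$
Write $x\in(A/\fn)^\times$ as $[x]\langle x\rangle$, where $[x]$ has order prime to $p$ and $\langle x\rangle\equiv1\pmod\fr$. Fix an integer $t\ge1$, and put $Q=q^t$ and $1+b=(1+P)^t$. Then $b$ is a non-zero multiple of $P$, and
$$\chi^{\sigma^t}=\chi\circ\Psi,\qquad\text{where }\Psi(x)=[x]^Q\langle x\rangle^{1+b}.$$

For $0<i<D$ put $\nu(i)=\min(i,\,|i-D_1|,\,D-i)$. Call a pair of integers $(i,j)$ \emph{admissible} if
$$0<i<D,\qquad j\ge0,\qquad\nu(i)\ge\max(\tau D,\,50j).$$

\begin{prop}\label{propCount}
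There is $\delta=\delta(\tau,P,t)>0$ such that the following holds for all large $D$. Let $(i,j)$ and $(i',j')$ be admissible, and let $c\in G$. Let $\cN$ be the number of quadruples $(n,m,n',m')$ of monic polynomials prime to $\fn$, of degrees $i,j,i',j'$, such that
$$\Psi(m'/n')=c\,m/n\quad\text{in }G.$$
Then $\cN\le q^{(i+j+i'+j')/2-\delta D}$.
\end{prop}
\begin{proof}
At the cost of a factor $q-1$, we may work in $(A/\fn)^\times$ instead of $G$. Implied constants in this proof may depend on $\tau$, $P$ and $t$.

\emph{Case 1: $i,i'<D_1$.}
Fix $m$ and $m'$. Modulo $\fr$ the equation becomes $n\equiv c_1n'^Q$, where $c_1$ is a unit. The map $L(x)=c_1x^Q$ is an $\F_q$-linear automorphism of $A/\fr$. Put $I=\max(i,i')$, and regard the space $A_{\le I}$ of polynomials of degree at most $I$ as a subspace of $A/\fr$. Let $k$ be the codimension in $A_{\le I}$ of
$$W=\{x\in A_{\le I}:L(x)\in A_{\le I}\}.$$

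Let $s=\lfloor\min(I,D_1-I-1)/Q\rfloor$. The $x\in A_{\le I-s}$ with $x\in W$ and $T^sx\in W$ form a space of dimension at least $I+1-s-2k$. For such an $x$, the polynomial $T^{Qs}L(x)$ has degree less than $D_1$ and is congruent to $L(T^sx)\in A_{\le I}$. Hence $\deg L(x)\le I-Qs$. Since $L$ is injective, $I+1-s-2k\le I+1-Qs$. Therefore
$$k\ge(Q-1)s/2\ge(\nu(I)-Q)/4.$$

Each of $n,n'$ determines the other, and $n'\in W$. So there are $\ll q^{(i+i')/2-E}$ pairs $(n,n')$, where
$$E=\max\Big(\frac{|i-i'|}2,\ \frac{\nu(I)}4-\frac{|i-i'|}2\Big)\ge\frac{|i-i'|}4+\frac{\nu(I)}{16}\ge\frac{\max(\nu(i),\nu(i'))}{16}.$$
The first inequality takes the average of the two terms with weights $3/4$ and $1/4$. Admissibility gives $(j+j')/2\le\max(\nu(i),\nu(i'))/50$. Summing over $m$ and $m'$, we obtain $\cN\ll q^{(i+j+i'+j')/2-\tau D/25}$.

\emph{Case 2: $D_1$ lies between $i$ and $i'$.}
For fixed $m,m'$, each of $n,n'$ determines the other. So $\cN\le q^{\min(i,i')+j+j'}$. This suffices, because $|i-i'|\ge\nu(i)+\nu(i')$, and hence $|i-i'|-j-j'\ge\tau D$.

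\emph{Case 3: $i,i'>D_1$.}
Put
$$\fa=\prod_{\fp\mid\fn}\fp^{\lceil k_\fp/P\rceil},\qquad\fb=\fn/\fa,\qquad s=i-\deg\fa,\qquad s'=i'-\deg\fa,$$
and $B=(s+s'+j+j')/2$. We have $\deg\fa\le D_1+\tau D/10$. So $s\ge\frac9{10}\nu(i)$ and $\deg\fb-s\ge\nu(i)$, and similarly for $s'$. It follows that
\begin{equation}\label{eqB}
j+j'\le B-\tau D/2,\qquad B\le\deg\fb-\tau D/2,\qquad\deg\fb\ge\tau D.
\end{equation}
We must show that $\cN\le|\fa|\,q^{B-\delta D}$.

The homomorphism $\theta(x)=\Psi(x)/x=[x]^{Q-1}\langle x\rangle^b$ depends only on $x$ modulo $\fa$, because $(1+\fa z)^P=1+\fa^Pz^P\equiv1\pmod\fn$. We sort the solutions according to the class $y$ of $m'/n'$ in $(A/\fa)^\times$. The equation becomes
$$\theta(y)\,m'n\equiv c\,mn'\pmod\fn.$$
For fixed $y,m,m'$, the classes of $n$ and $n'$ modulo $\fa$ are determined. Two distinct solutions therefore differ by $(\fa l,\fa l')$, where
$$\deg l<s,\qquad\deg l'<s',\qquad\theta(y)\,m'l\equiv c\,ml'\pmod\fb.$$
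Both $l$ and $l'$ are non-zero, since $s,s'<\deg\fb$. By the divisor bound,
\begin{equation}\label{eqN}
\cN\lle\sum_{y\in(A/\fa)^\times}\big(q^{j+j'}+R(y)\big),
\end{equation}
where $R(y)$ counts the points $(u,v)$ with $uv\neq0$ of the lattice
$$\{(u,v)\in A^2:\theta(y)u\equiv cv\pmod\fb\}$$
in the box $\deg u<j'+s$, $\deg v<j+s'$.

This lattice has index $|\fb|$. If the box contains two independent lattice vectors, then a reduced basis shows that it contains exactly $q^{2B}/|\fb|$ lattice points. By \eqref{eqB} this is at most $q^{B-\tau D/2}$. Otherwise all lattice points in the box are polynomial multiples of one lattice vector $(u_0,v_0)$. If $R(y)\ne0$, we then have $u_0v_0\ne0$ and
$$R(y)\le q^{\min(j'+s-\deg u_0,\ j+s'-\deg v_0)}\le q^B|u_0v_0|^{-1/2}.$$

Let $P'$ be the largest power of $p$ dividing $b$, and put $\eta=\tau/(4P')$. Call $y$ \emph{exceptional} if its lattice contains a vector $(u_0,v_0)$ with $0<|u_0v_0|\le q^{\eta D}$. There are $\lle q^{\eta D}$ such vectors, and each allows at most $|u_0|$ values of $\theta(y)$ modulo $\fb$. So $\theta(y)\bmod\fb$ takes $\lle q^{2\eta D}$ values on the exceptional $y$.

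On the other hand, if $\fp^k$ exactly divides $\fb$, the image of $\theta$ in $(A/\fp^k)^\times$ has order at least
$$\frac{|\fp|-1}{Q-1}\,|\fp|^{\lceil k/P'\rceil-1}\ge\frac{|\fp|^{k/P'}}{2Q}.$$
So its image in $(A/\fb)^\times$ has order at least $q^{4\eta D-o(D)}$. Since $\theta$ is a homomorphism, the proportion of exceptional $y$ is at most $q^{-\eta D}$. We have $R(y)\le q^B$ for these $y$, and $R(y)\le q^{B-\eta D/2}$ for all others. Now \eqref{eqB} and \eqref{eqN} give $\cN\lle|\fa|q^{B-\eta D/2}$.
\end{proof}

\subsection{Correlation of conjugates}
Consider a sequence of levels with $D\to\infty$ and $D_1/D\to\xi\in[0,1]$. Put $\Sigma=\{0,\xi,1\}$ and
$$\Omega=\{(x,y):0<x<1,\ 0\le100y<\dist(x,\Sigma)\}.$$

\begin{prop}\label{propBulk}
Let $\beta$ be a fixed test function whose support is a compact subset of $\Omega$. Let $X$ be either $S(\beta)$ or $\one_\reg\,\kappa S'(\beta)$. Then $\E(\one_\cW X)\to0$, uniformly over the $\mathrm{Aut}(\C)$-stable subsets $\cW\subset\cF$.
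\end{prop}
\begin{proof}
By compactness there is $\tau>0$ with the following property for large $D$: if $\beta(i/D,j/D)\ne0$, then every pair $(i_1,j_1)$ with $|i_1-i|\le j$ and $0\le j_1\le j$ is admissible. Choose $P$ and $\sigma$ as in \S\ref{ssCong}. We will show that for each fixed $t\ge1$,
\begin{equation}\label{eqCorr}
\E\Big(X(\pi)\overline{X(\pi^{\sigma^t})}\Big)\to0.
\end{equation}
This implies the proposition. Indeed, $\PP$ and $\cW$ are $\sigma$-invariant, so for each fixed $M$,
$$|\E(\one_\cW X)|^2\le\E\Big|\frac1M\sum_{t=0}^{M-1}X(\pi^{\sigma^t})\Big|^2\le\frac{\E|X|^2}M+o(1).$$
Here $\E|X|^2\ll_\beta1$ by Proposition \ref{propEnergy}, and $M$ is arbitrary.

Write $\tilde\pi=\pi^{\sigma^t}$ and $\tilde\chi=\chi\circ\Psi$, and let $\E_\chi$ be the average over $\widehat G$. By invariance under twisting, the left side of \eqref{eqCorr} equals
$$\E\,\E_\chi\Big(X(\pi\otimes\chi)\overline{X(\tilde\pi\otimes\tilde\chi)}\Big).$$

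Suppose first that $X=S(\beta)$. Then
$$X(\pi\otimes\chi)=\sum_Nc_\pi(N)\chi(N)|N|^{-1/2},$$
where $c_\pi(N)\lle1$, and $(\deg N,0)$ is admissible for every $N$ that occurs. By orthogonality and Proposition \ref{propCount} with $j=j'=0$, the average over $\chi$ is $\lle q^{-\delta D}$ for every $\pi$.

Now suppose that $X=\one_\reg\,\kappa S'(\beta)$. Divide each type into $\lle1$ pieces according to the cells, in the sense of Lemma \ref{lemCells}, that contain $\pi$ and $\tilde\pi$. The regularity of $\pi\otimes\chi$ is equivalent to that of $\tilde\pi\otimes\tilde\chi$, and it depends only on $\chi$ and the type of $\pi$. So for each piece there is a function $\Phi$ on $\widehat G$, with $|\Phi|\le1$, such that for $\pi$ in that piece
$$\one_\reg(\pi\otimes\chi)\,\kappa(\pi\otimes\chi)\overline{\kappa(\tilde\pi\otimes\tilde\chi)}=c(\pi)\Phi(\chi)+O(1/\log D),\qquad|c(\pi)|=1.$$
By Cauchy--Schwarz, the error terms contribute $O(\E|S'(\beta)|^2/\log D)=o(1)$ in total.

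By \eqref{eqHecke} and the formula for $\mu_\pi$,
$$S'(\beta)(\pi)=\sum_{\deg d,\,\deg e\le D}\frac{\omega_\pi(e)}{|de|}\sum_{(i,j)\text{ admissible}}U_{d,e,i,j}(\pi),$$
where each $U=U_{d,e,i,j}$ has the shape
$$U(\pi)=q^{-(i+j)/2}\sum_{\deg n=i,\ \deg m=j}z(n,m)\,\overline{\omega_\pi(n)}\,\la_\pi(nm),$$
with coefficients $z(n,m)\ll_\beta1$ independent of $\pi$. Twisting by $\chi$ multiplies the term indexed by $(n,m)$ by $\chi(m/n)$. It multiplies $\omega_\pi(e)$ by $\chi(e)^2$, and such factors can be absorbed into $\Phi$. The sums over $d,e,i,j$ cost a factor $\lle1$.

We claim that for every type $\ft$, every $\Phi$ with $|\Phi|\le1$, and any two such sums $U,U'$,
\begin{equation}\label{eqClaim}
\sum_{\pi\in\ft}|C(\pi)|^2\lle|\fn|^{1-\delta},\quad\text{where }C(\pi)=\E_\chi\Big(\Phi(\chi)U(\pi\otimes\chi)\overline{U'(\tilde\pi\otimes\tilde\chi)}\Big).
\end{equation}
Since $\#\ft\lle|\fn|$, this gives $\sum_{\pi\in\ft}|C(\pi)|\lle|\fn|^{1-\delta/2}$. Summing over the pieces and using Lemma \ref{lemTypes}, we find that the main terms contribute $\lle|\fn|^{4-\delta/2}/\dim\cH=o(1)$. So the claim implies \eqref{eqCorr}.

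To prove the claim, write $\Phi(\chi)=\sum_{c\in G}\widehat\Phi(c)\chi(c)$, so that $\sum_c|\widehat\Phi(c)|^2\le1$. Let $(i,j)$ and $(i',j')$ be the pairs belonging to $U$ and $U'$, and suppose that $i+j\ge i'+j'$. The sum $U'$ has at most $q^{i'+j'}$ terms, each of size $\lle q^{-(i'+j')/2}$. By orthogonality and Cauchy--Schwarz in $(n',m')$,
$$|C(\pi)|^2\lle q^{-(i+j)}\sum_{n',m'}\Big|\sum_{n,m}\widehat\Phi\Big(\Psi\Big(\frac{m'}{n'}\Big)\frac nm\Big)z(n,m)\overline{\omega_\pi(n)}\la_\pi(nm)\Big|^2.$$
The conjugate $\tilde\pi$ has now disappeared. The character $\omega_\pi$ is constant on $\ft$, and $i+j\le D-2$. So Proposition \ref{propLS} and the divisor bound give
$$\sum_{\pi\in\ft}|C(\pi)|^2\lle|\fn|\,q^{-(i+j)}\sum_{n,m,n',m'}\Big|\widehat\Phi\Big(\Psi\Big(\frac{m'}{n'}\Big)\frac nm\Big)\Big|^2.$$
By Proposition \ref{propCount}, each $c\in G$ occurs at most $q^{i+j-\delta D}$ times as the argument of $\widehat\Phi$. This proves \eqref{eqClaim}. If $i'+j'>i+j$, we exchange the roles of $U$ and $U'$, and apply Proposition \ref{propLS} to the type $\{\tilde\pi:\pi\in\ft\}$.
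\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thmNV}]
Let $\cV=\{\pi\in\cF:r(\pi)>0\}$. We must show that $\PP(\cV)\to0$. Passing to a subsequence, we may assume that $D_1/D\to\xi$. Let $\Sigma$ and $\Omega$ be as above. The set $\cW$ of regular elements of $\cV$ is stable under $\mathrm{Aut}(\C)$. By Lemma \ref{lemReg} it suffices to prove $\PP(\cW)\to0$.

Fix a positive smooth function $R(x,y)$ on the closed upper half-plane minus the origin which is homogeneous of degree one, even in $x$, and equal to $y$ when $|x|\le200y$. Then $R\asymp|x|+y$ and $\nabla R$ is bounded.

Let $\eps>0$. For any $r_0>0$ there is a smooth function $\rho$ on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[r_0,\infty)$, such that
$$\int_0^\infty\rho'(r)^2\,r\,dr<\eps^2.$$
Indeed, take a fixed smooth step function of the variable $\log(r_0/r)/L$. The integral is then $O(1/L)$.

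For $z\in\Sigma$ put $\varphi_z(x,y)=\rho(R(x-z,y))$. Choose $r_0$ so small that each $\varphi_z$ is a test function, and that $|x-z|$ is less than half the least gap in $\Sigma$ on its support. By homogeneity of $R$,
\begin{equation}\label{eqCap}
\iint|\nabla\varphi_z|^2\ll\eps^2
\end{equation}
with an absolute constant. Also $\varphi_0(0,0)=1$, and $\varphi_z(0,0)=0$ for $z\ne0$.

Define $\beta(x,y)=\rho(y)-\sum_{z\in\Sigma}\varphi_z(x,y)$ for $0\le x\le1$, and $\beta=0$ for $x>1$. This function vanishes where $200y\ge\dist(x,\Sigma)$, and also near each point $(z,0)$. So it is a test function with compact support in $\Omega$. For $0\le x\le2$ we have
$$\rho(y)=\sum_{z\in\Sigma}\varphi_z+\sum_{z\in\Sigma,\ z\ne1}\varphi_z^*+\beta+\beta^*.$$
Apply $S$ to both sides. On the left we get $\cL_\pi(1)\sum_j\rho(j/D)b_j$, which vanishes on $\cW$. Hence on $\cW$,
$$-1=\sum_{z}\big(S(\varphi_z)-\varphi_z(0,0)\big)+\sum_{z\ne1}S(\varphi_z^*)+S(\beta)+S(\beta^*).$$

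Multiply by $\one_\cW$ and take expectations. By Lemma \ref{lemAFE}, we may replace $S(\varphi_z^*)$ by $\kappa S'(\varphi_z)$ and $S(\beta^*)$ by $\kappa S'(\beta)$, with an error $o(1)$. The terms involving $\beta$ then tend to $0$ by Proposition \ref{propBulk}. The remaining terms are $O(\eps)+o(1)$ by Proposition \ref{propEnergy} and \eqref{eqCap}. Thus $\limsup\PP(\cW)\ll\eps$, with a constant depending only on $q$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By \eqref{eqDr}, Lemma \ref{lemRank} and Theorem \ref{thmNV},
$$\frac{\ord_{s=1}L(J(\fn),s)}{\dim J(\fn)}=\E\,r\le\big(\PP(\cV)\cdot\E\,r^2\big)^{1/2}\to0.$$
We now use the following theorem, which goes back to Tate and was completed by Kato and Trihan \cite{KT}. For an abelian variety over a global function field, the rank is at most the order of vanishing of the $L$-function at $s=1$. If equality holds, then the Tate--Shafarevich group is finite and the Birch--Swinnerton-Dyer formula is true.

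This gives the first assertion. The set $\cV$ is stable under $\mathrm{Aut}(\C)$, and in particular under passing to the contragredient. By strong multiplicity one, the projector onto $\bigoplus_{\pi\notin\cV}\cH_\pi$ lies in the Hecke algebra with rational coefficients. It cuts out an isogeny factor $B$ of $J(\fn)$ with $L(B,1)\ne0$ and $\dim B=(1-\PP(\cV))\dim J(\fn)$. The quoted theorem applies to $B$ and gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corConn}]
The multiplicity $m_\pi$ of $\pi\in\cF$ in $J'(\fn)$ is the dimension of the subspace of $\cH_\pi$ fixed by the matrices $\diag(a,1)$. Conjugation by $\diag(\fn,1)$ identifies this subspace with the space of vectors of level $\fn^2$ in the sense of newform theory. By \cite{Cas1},
$$m_\pi=\prod_{\fp\mid\fn}(\delta_\fp(\pi)+1)\ge1.$$
Hence $\dim J'(\fn)\ge\#\cF$. Under our hypothesis on $\fn$, Lemma \ref{lemReg} gives $\E\,m_\pi^4\ll1$.

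In the proof of Proposition \ref{propLS} we saw that $\one_{\fn^{-1}U}\in\cH_\pi$. Its translates by the matrices $\diag(a,1)$ are linearly independent, so $\dim\cH_\pi\ge|(A/\fn)^\times|$. Together with the upper bound in \S\ref{ssTypes} and the hypothesis on $\fn$, this gives $\dim\cH_\pi\asymp|\fn|$ for all $\pi$. So $\PP$ is comparable to the uniform measure on $\cF$. By H\"older's inequality,
$$\rank J'(\fn)(F)\le\sum_{\pi\in\cF}m_\pi r(\pi)\ll\#\cF\cdot\PP(\cV)^{1/4}(\E\,m_\pi^4)^{1/4}(\E\,r^2)^{1/2}=o(\dim J'(\fn)).\qedhere$$
\end{proof}

\end{document}
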